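\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{claim}{Claim}
\numberwithin{equation}{section}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\PML}{\mathcal{PML}}

\begin{document}
\title[Finite subgraphs of curve graphs by compression]{Recognizing finite subgraphs of curve graphs\\ by compressing words}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, with an explicit bound, of the theorem of Aougab, Biringer and Gaster that one can decide which finite graphs are induced subgraphs of a given curve graph.
\end{abstract}

\maketitle

Let $S=S_{g,n}$ be the compact orientable surface with genus $g$ and $n$ boundary components, and put $\xi=3g-3+n$. A \emph{curve} is an isotopy class of essential, nonperipheral simple closed curves on $S$. The curves are the vertices of the \emph{curve graph} $\cC(S)$. When $\xi\ge2$, two curves are adjacent if their intersection number $\iota$ is zero. On $S_{1,0}$, $S_{1,1}$ and $S_{0,4}$ they are adjacent if $\iota$ takes its least positive value, and $\cC(S)$ is the Farey graph. The remaining surfaces have no curves.

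Write $\cP_{g,n}$ for the class of finite graphs isomorphic to an induced subgraph of $\cC(S)$. The purpose of this note is to give a simple proof of the following.

\begin{theorem}[Aougab--Biringer--Gaster \cite{ABG}]\label{main}
A single algorithm, taking as input a finite graph $G$ and the numbers $g,n$, decides whether $G\in\cP_{g,n}$. Hence every $\cP_{g,n}$ is recursive.
\end{theorem}

The proof in \cite{ABG}, the only one we know of, is an induction over subsurfaces in a graph of curves and arcs rel endpoints. It extends to that graph Watanabe's formula \cite{Wat} for intersection numbers in terms of subsurface projections. It then groups the curves into clusters and repositions these, using effective refinements of triangulations and lower bounds for pseudo-Anosov translation lengths. We need none of these tools. Like \cite{ABG}, we bound the size of a smallest realization of $G$, but we measure size on a train track:

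\begin{quote}
($\star$) \it Let $\xi\ge2$. Every $N$-vertex graph in $\cP_{g,n}$ is realized by closed train paths of total length less than $2^{2^{432\xi^2N^3}}$ on one train track with $6\xi$ branches.
\end{quote}

A power of a Dehn twist pushes all $N$ curves onto one track, where they become cyclic words, and their intersections can be read from a lexicographic order. This is done in \S\ref{tracks}, using textbook facts about measured laminations. In \S\ref{proof} we forget the surface and shorten the words by replacing an extreme pair of consecutive letters with one new letter. Because each curve is simple, no word ever uses more letters than it did at the start. The process therefore has boundedly many states, and counting them gives ($\star$).

\subsection{Sources}
Reading intersections from a lexicographic order goes back to Birman--Series \cite{BS}; see also Cohen--Lustig \cite{CL}. For a single curve, our replacement is a step of Rauzy induction \cite{Rau}, or of train track splitting. Compressing pairs of letters is also the basis of Je\.z's method for word equations \cite{Jez}. Our model for the state count is the algorithm of Diekert--Kufleitner \cite{DK} for quadratic equations in partially commuting letters. Schaefer--Sedgwick--\v{S}tefankovi\v{c} \cite{SSS} applied such equations to string graphs, where they express that prescribed pairs of curves are disjoint. Here we must also keep all the other pairs intersecting essentially.

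\section{Intersections of curves on a train track}\label{tracks}

Throughout this section $\xi\ge2$. We translate membership in $\cP_{g,n}$ into a question about words.

\begin{theorem}\label{translate}
A graph $G$ with vertices $1,\dots,N$ lies in $\cP_{g,n}$ if and only if some train track on $S$ with $6\xi$ branches has a system $(w_1,\dots,w_N)$ of closed train paths such that, for $i\ne j$, the loops $w_i,w_j$ cross exactly when $i,j$ are not adjacent.
\end{theorem}

Here are the definitions. An \emph{alphabet} is a finite linearly ordered set with a fixed-point-free involution $a\mapsto\bar a$, which need not respect the order. The inverse $\bar u$ of a word $u$ is obtained by reversing $u$ and applying the involution to each letter. A \emph{loop} is a nonempty cyclic word, taken up to inversion, that contains no $a\bar a$ and is not a proper power.

A \emph{cut} of a loop $w$ is a pair $(P,Q)$ of right-infinite words such that $\bar PQ$ is $\cdots www\cdots$ or its inverse. Thus $P$ and $Q$ are what one reads in the two directions from a point between two letters, and $(Q,P)$ is also a cut. The pair $(p,q)$ of first letters of $P,Q$ is the \emph{turn} of the cut; it records an occurrence of $\bar pq$.

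Order infinite words lexicographically. Two cuts $(P_1,Q_1)$, $(P_2,Q_2)$ \emph{cross} if
\[
P_1<P_2\ \text{ and }\ Q_1<Q_2,\qquad\text{or}\qquad P_1>P_2\ \text{ and }\ Q_1>Q_2.
\]
Crossing of turns is defined by the same inequalities. Two loops, possibly equal, \emph{cross} if a cut of one crosses a cut of the other. This can be tested, since a loop has finitely many cuts and their entries are periodic. A \emph{system} is a finite list of distinct loops, none of which crosses itself.

A \emph{train track} $\tau$ is a finite trivalent graph in the interior of $S$ with two properties. At each vertex, or \emph{switch}, the three edges, or \emph{branches}, are tangent, two leaving on one side and one on the other. Also, each complementary region $R$ has negative \emph{index} $\chi(R)-\frac12\#\{\text{cusps of }R\}$. A \emph{train path} is an edge path that passes through each switch from one side to the other.

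The oriented branches of $\tau$ form an alphabet, with reversal as the involution. To order it, number the switches $1,\dots,s$, call the sides of the $i$th switch $i^+$ and $i^-$, and set
\[
1^+<\dots<s^+<s^-<\dots<1^-.
\]
Order the letters by the side from which they leave. Of two letters leaving the same side, the one that forks to the left comes first, for a fixed orientation of $S$. A loop is a closed train path exactly when the two letters of each of its turns leave opposite sides of one switch.

Give $S$ a hyperbolic metric with geodesic boundary. The next lemma is a form of the usual index argument for train tracks; compare \cite[Chapter 1]{PH}.

\begin{lemma}[Loops and geodesics]\label{geodesics}
The loops that are closed train paths on $\tau$ represent distinct primitive closed geodesics in the interior of $S$. Two such loops, possibly equal, cross if and only if their geodesics intersect transversally.
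\end{lemma}

\begin{proof}
Index is additive, if a corner of angle $2\pi$ is counted as $-1$ cusps. So in any cover of $S$, the preimage of $\tau\cup\partial S$ bounds no disc with at most two corners and no annulus with smooth boundary. The absence of such discs shows that in the universal cover $\tilde S$, train paths are embedded and any two have connected or empty intersection. In particular, a closed train path is not nullhomotopic, and each of its bi-infinite lifts has two ideal endpoints. Call these lifts \emph{lines}.

Suppose a line $\ell_1$ shares an ideal endpoint with $\ell_2$, which is a line or a component of $\partial\tilde S$. By discreteness, some deck transformation $h\neq1$ preserves both. They are not disjoint, for then they would bound a smooth annulus in $\tilde S/\langle h\rangle$. So $\ell_2$ is a line, and as $\ell_1\cap\ell_2$ is connected and $h$-invariant, $\ell_1=\ell_2$. Thus closed train paths are nonperipheral, and a line is determined by either endpoint. It follows that distinct loops give distinct geodesics. It also follows that a deck transformation fixing the endpoints of a line preserves the line, so a loop, not being a proper power as a word, is primitive in $\pi_1S$.

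Now let $\ell_1\ne\ell_2$ be lines through a common switch. Read cuts $(P_1,Q_1)$, $(P_2,Q_2)$ from this switch, with $P_1,P_2$ leaving on the same side. The lines meet in a compact segment. The inequality $P_1<P_2$ says that $\ell_1$ takes the left fork at one end of the segment, and $Q_1<Q_2$ says that it takes the left fork at the other end. The two ends face opposite ways. So the cuts cross exactly when $\ell_1$ passes from one side of $\ell_2$ to the other, that is, when the endpoints of the two lines are linked.

If two of our geodesics intersect transversally, their loops have lifts with linked endpoints. These lifts meet, so the loops cross. Conversely, suppose the loops have cuts with $P_1<P_2$ and $Q_1<Q_2$. Passing to the opposite side of a switch reverses the order of the sides, so $P_1$ and $P_2$ must leave the same side of the same switch. The cuts therefore lift to two lines through a common switch. Their endpoints are linked, so the geodesics intersect transversally.
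\end{proof}

To put several curves on one track we use three standard facts about the space $\PML(S)$ of projective measured laminations.
\begin{enumerate}
\item There are a track $\tau$ with $6\xi$ branches and a nonempty open set $U\subset\PML(S)$ such that each curve in $U$ is homotopic to a closed train path on $\tau$. Any complete track will do \cite[Corollary 1.4.2 and \S3.1]{PH}.
\item Curves are dense in $\PML(S)$. For each curve $\alpha$, the condition $\iota(\cdot,\alpha)>0$ is open and dense, since $\iota(\cdot,\alpha)$ is one of the Dehn--Thurston coordinates for a pants decomposition containing $\alpha$. See \cite{FLP} and \cite[\S3.1]{PH}.
\item If $\alpha,\gamma$ are curves with $\iota(\alpha,\gamma)>0$ and $T_\gamma$ is the Dehn twist about $\gamma$, then $T_\gamma^k(\alpha)\to\gamma$ in $\PML(S)$. Indeed, for every curve $\beta$ and $k\geq0$, the number $\iota(T_\gamma^k(\alpha),\beta)$ is within $\iota(\alpha,\beta)$ of $k\,\iota(\alpha,\gamma)\,\iota(\gamma,\beta)$ \cite[Proposition 3.4]{FM}.
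\end{enumerate}

\begin{proof}[Proof of Theorem \ref{translate}]
By Lemma \ref{geodesics}, a system as in the statement gives distinct curves that induce $G$. Conversely, suppose the curves $\alpha_1,\dots,\alpha_N$ induce $G$, and take $\tau,U$ as in (1). By (2), some curve $\gamma\in U$ intersects every $\alpha_i$. By (3), for large $k$ all the curves $T_\gamma^k(\alpha_i)$ lie in $U$. They still induce $G$, and they are homotopic to closed train paths on $\tau$. These paths are loops, since simple curves are primitive in $\pi_1S$. By Lemma \ref{geodesics} they form the required system.
\end{proof}

\section{The proof}\label{proof}

From now on alphabets need not come from tracks. The \emph{length} $|W|$ of a system is the sum of the lengths of its loops. The \emph{rank} of a loop is the number of pairs $\{a,\bar a\}$ that it uses, and we discard from the alphabet of a system any pair that no loop uses.

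Two systems $(w_1,\dots,w_k)$ and $(v_1,\dots,v_k)$ have the same \emph{type} if their alphabets can be identified, respecting order and involution, so that for all $i,j$:
\begin{itemize}
\item $v_i$ and $w_i$ have the same set of turns, and
\item $v_i,v_j$ cross if and only if $w_i,w_j$ cross.
\end{itemize}

\begin{proposition}\label{bound}
Let $b,N\ge1$. Every system of at most $N$ loops, each of rank at most $b$, has the same type as a system of length less than $2^M$, where $M=2^{12b^2N^3}$.
\end{proposition}

We first explain how this gives the main theorem.

\begin{proof}[Proof of $(\star)$ and Theorem \ref{main}]
Let $G$ have $N\ge1$ vertices, and suppose $\xi\ge2$. Whether a loop is a closed train path depends only on its turns. So the system in Theorem \ref{translate} can be replaced by any other of the same type, and Proposition \ref{bound} with $b=6\xi$ gives ($\star$).

The algorithm lists the tracks on $S$ with $6\xi$ branches, up to homeomorphism. This is a finite task: such a track is specified by a trivalent ribbon graph with a cusp marked at each vertex, together with the surfaces attached along its boundary to form $S$. On each track, it lists the $N$-tuples of closed train paths within the length bound of ($\star$). It accepts if one of them satisfies the condition of Theorem \ref{translate}.

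If $\xi<2$, then $\cC(S)$ is empty, in which case we reject, or is the Farey graph. (For the latter, compare the description by Bering and Gaster reported in \cite{ABG}.) Any finite set of Farey vertices is among the vertices of a polygon made of finitely many Farey triangles. The $1$-skeleton of such a polygon is an induced subgraph, and every polygon triangulated by diagonals occurs in this way. So we must decide whether $G$ is an induced subgraph of a triangulated polygon. If that polygon has more than $2N+1$ vertices, some side has neither end in $G$. Contracting this side, and collapsing its triangle to an edge, gives a smaller triangulated polygon in which $G$ is still induced. Hence it is enough to examine polygons with at most $2N+1$ vertices.
\end{proof}

To prove the proposition, we shorten a system by a move that can be undone on \emph{any} system of the resulting type, at the cost of roughly doubling its length. Each type then accounts for at most one doubling.

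\subsection{Proof of Proposition \ref{bound}}
Let $\cW$ be the class of systems with at most $N$ loops, each of rank at most $b$, including the empty system. Their alphabets have at most $m=2bN$ letters, and may be identified with initial segments of $\{1,\dots,m\}$. A type is then recorded by $N+2$ subsets of $\{1,\dots,m\}^2$: the involution, the crossing relation, and the $N$ sets of turns, empty for absent loops. So at most $2^{(N+2)m^2}\le M$ types occur in $\cW$.

\begin{lemma}[Shortening]\label{shorten}
For each nonempty $W\in\cW$ there is $W^*\in\cW$ with $|W^*|<|W|$ and the following property. If $V^*$ is any system of the same type as $W^*$, then there is a system $V$ of the same type as $W$ with $|V|\le2|V^*|+1$.
\end{lemma}

Grant the lemma for the moment. For each type in $\cW$ take the least length of a system of that type, and let $0=L_0<L_1<\dots<L_r$ be the values obtained. Then $r<M$. Apply the lemma to a system $W$ that is shortest in its type and has length $L_{j+1}$, and choose $V^*$ shortest in the type of $W^*$. Since $|V^*|\le|W^*|<L_{j+1}$, we have $|V^*|\le L_j$, and so
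\[
L_{j+1}\le|V|\le2L_j+1.
\]
Therefore $L_r\le2^r-1<2^M$, which is the proposition. Only the lemma is left.

\begin{proof}[Proof of Lemma \ref{shorten}]
Let $x$ be the least letter of the alphabet of $W$, and let $y$ be the greatest letter such that $(x,y)$ is a turn of some loop of $W$. Note that $y\ne x$, since loops do not contain $\bar xx$. We observe:
\begin{quote}
($\dagger$) \it In each loop of $W$, either every turn with first entry $x$ is $(x,y)$, or every turn with second entry $y$ is $(x,y)$.
\end{quote}
Otherwise the loop has turns $(x,q)$ and $(p,y)$ with $x<p$ and $q<y$, so it crosses itself.

Call a loop \emph{admissible} if each of its turns is a turn of some loop of $W$.

\medskip
\noindent\emph{Case 1: $y=\bar x$.} Take a loop of $W$ with the turn $(x,\bar x)$. By ($\dagger$), either each $\bar x$ in it is followed by $\bar x$, or each is preceded by $\bar x$. So it is the one-letter loop $x$, and no other loop of $W$ has this turn. Delete it to obtain $W^*$.

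Let $v$ be any admissible loop without the turn $(x,\bar x)$. Every cut $(P,Q)$ of $v$ has $P>x^\infty$. The cuts of the loop $x$ are $(x^\infty,\bar x^\infty)$ and its transpose, so $v$ crosses $x$ exactly when one of its cuts has $Q>\bar x^\infty$. If $Q$ begins with $\bar xq$, then $(x,q)$ is a turn of $v$, so $q<\bar x$ and $Q<\bar x^\infty$. Hence $v$ crosses $x$ exactly when one of its turns has an entry greater than $\bar x$. This condition depends only on the turns of $v$. Given $V^*$, we may therefore put the loop $x$ back in its place in the list. The result is a system $V$ of the same type as $W$, with $|V|=|V^*|+1$.

\medskip
\noindent\emph{Case 2: $y\ne\bar x$.} The letters $x,\bar x,y,\bar y$ are now distinct, so occurrences of $\bar xy$ and of its inverse $\bar yx$ never overlap. Add two letters to the alphabet: $z$ immediately after $\bar x$, and $\bar z$ immediately before $\bar y$. \emph{Compress} a cyclic word $v$ to $v^*$ by making all the replacements
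\[
\bar xy\longmapsto z,\qquad \bar yx\longmapsto\bar z.
\]
The reverse substitution, \emph{expansion}, recovers $v$. Both operations commute with inversion and powers. So if $v$ is a loop, then $v^*$ is a loop, and distinct loops stay distinct.

\begin{claim}
Two admissible loops $v_1,v_2$, possibly equal, cross if and only if $v_1^*,v_2^*$ cross or a turn of $v_1$ crosses a turn of $v_2$.
\end{claim}

Say that a cut \emph{survives} if its turn is neither $(x,y)$ nor $(y,x)$. The cuts of $v_i^*$ expand to exactly the surviving cuts of $v_i$. We check that expansion preserves the strict order of the infinite words in these cuts. Suppose two of the words first differ in letters $c<d$. By the placement of $z$ and $\bar z$, the expansions of $c,d$ have distinct first letters, in the same order, with two exceptions.
\begin{itemize}
\item If $(c,d)=(\bar x,z)$, the expanded words continue with $\bar xq$ and $\bar xy$. Here $q\ne y$, since $\bar xq$ was not compressed, and so $q<y$ by admissibility.
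\item If $(c,d)=(\bar z,\bar y)$, they continue with $\bar yx$ and $\bar yq$. Here $q\ne x$, since $\bar yq$ was not compressed, and so $x<q$.
\end{itemize}
The order is preserved in every case. Thus $v_1^*,v_2^*$ cross exactly when $v_1,v_2$ have surviving cuts that cross. Since cuts with crossing turns also cross, this proves the `if' direction.

For the converse, suppose two cuts cross and one does not survive. Transposing both if necessary, we may take their turns to be $(x,y)$ and $(p,q)$. If $p\ne x$ and $q\ne y$, these turns cross. If $p=x$, move both cuts across this common letter:
\[
(xP_i,Q_i)\longmapsto(P_i,\bar xQ_i),\qquad i=1,2.
\]
The new cuts still cross, and both survive because $\bar x\notin\{x,y\}$. If $q=y$, use $(P_i,yQ_i)\mapsto(\bar yP_i,Q_i)$ in the same way, noting that $\bar y\notin\{x,y\}$. This proves the claim.

\smallskip
Write $W=(w_1,\dots,w_k)$ and put $W^*=(w_1^*,\dots,w_k^*)$. By the claim no $w_i^*$ crosses itself, so $W^*$ is a system, and it is shorter than $W$. By ($\dagger$), a loop that gains the pair $\{z,\bar z\}$ loses all its occurrences of $\{x,\bar x\}$ or all its occurrences of $\{y,\bar y\}$. So no rank increases, and $W^*\in\cW$.

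Finally, let $V^*$ have the same type as $W^*$, written in the same alphabet, and expand its loops to obtain $V=(v_1,\dots,v_k)$. Then $|V|\le2|V^*|$. The turns of a cyclic word determine those of its expansion, so $v_i$ has the same turns as $w_i$. In particular it contains no $a\bar a$. Like $W^*$, the system $V^*$ has no turn $(x,y)$, so every $\bar xy$ or $\bar yx$ in $V$ is the expansion of a letter $z$ or $\bar z$. Hence compressing $V$ gives back $V^*$. It follows that the $v_i$ are distinct and are not proper powers, so they are distinct admissible loops.

By the claim, whether $v_i,v_j$ cross is determined by their turns and by whether $v_i^*,v_j^*$ cross. These data are the same as for $w_i,w_j$, also when $i=j$. So $V$ is a system of the same type as $W$.
\end{proof}

\end{document}
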